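\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eo}{\mathbf{e}_1}
\newcommand{\GEO}{\mathrm{GEO}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp tail estimates for the weights along a geodesic in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider first-passage percolation on $\ZZ^d$, $d\ge2$, with i.i.d.\ unbounded weights $(t_e)$. We estimate the expected number of edges with weight in $[M,2M]$ on geodesics from $0$ to $x$. For every distribution satisfying the van den Berg--Kesten condition, with no moment or regularity assumption, we prove upper and lower bounds that agree up to a constant factor in the exponent. The exponent is given by an elementary variational formula. For heavy tails we also find the constant. If $\PP(t_e\ge M)\sim M^{-\alpha}$, the tail of the expected empirical distribution is $\exp(-(a+o(1))\alpha M\log M)$, where $a$ is explicit in terms of the time constant. This closes the gap between the bounds $e^{-CM\log M}$ and $e^{-cM}$ of Damron, Hanson, Janjigian, Lam and Shen. For exponential weights and $d\ge3$, the tail is Gaussian with an explicit constant. We also show that the expected number of edges of a self-avoiding geodesic with weight in any Borel set $A$ is at most $C\PP(t_e\in A)|x|$.
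\end{abstract}

\section{Introduction}

\subsection{Background and the model}
First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, is the random metric obtained by giving independent lengths to the edges of a lattice; see \cite{ADH} for a survey. Optimal paths prefer light edges, but they do not avoid heavy ones altogether. This paper determines how rarely they use them.

Let $d\ge2$, and give the nearest-neighbor edges of $\ZZ^d$ i.i.d.\ nonnegative weights $(t_e)$ with distribution function $F$. The \underline{passage time} $T(\gamma)$ of a path $\gamma$ is the sum of the weights of its edges. We write $T(x,y)$ for the infimum of $T(\gamma)$ over paths from $x$ to $y$, and call a path attaining it a \underline{geodesic}. Let $r$ be the smallest point of the support of $t_e$, and let $p_c$ and $\vec p_c$ be the thresholds for bond percolation and oriented bond percolation. Geodesics exist almost surely if
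\begin{equation}\label{eq:pc}
F(0)<p_c.
\end{equation}
For lower bounds we use the condition of van den Berg and Kesten \cite{BK},
\begin{equation}\label{eq:useful}
F(0)<p_c\quad\text{and}\quad F(r)<\vec p_c,
\end{equation}
which prevents geodesics from consisting almost entirely of edges of weight $r$.

For a Borel set $A$, let $\overline N(0,x,A)$ be the number of edges with weight in $A$ that lie on some geodesic from $0$ to $x$. Let $\underline N(0,x,A)$ be the number that lie on all of them. The count along any one self-avoiding geodesic lies between these two. We measure the expected empirical distribution by
\[
\underline\nu(A)=\liminf_{|x|\to\infty}\frac{\EE\underline N(0,x,A)}{|x|},\qquad
\overline\nu(A)=\limsup_{|x|\to\infty}\frac{\EE\overline N(0,x,A)}{|x|}.
\]

We next describe earlier work. Van den Berg and Kesten \cite{BK} showed that every set of weights of positive probability appears with positive frequency along geodesics, and Jacquet \cite{J1,J2} extended this to local patterns. Convergence of the empirical distribution was proved by Bates \cite{Bates} for dense families of weight distributions, and by Martin, Sly and Zhang \cite{MSZ} for exponential last-passage percolation. Nakajima \cite{Nak} found the order of the largest weight on a geodesic for Weibull-type tails and for power laws with finite variance. Cosco and Nakajima \cite{CN} described the upper tail of $T(0,x)$ for Weibull-type weights in terms of discrete capacities.

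Our starting point is the paper of Damron, Hanson, Janjigian, Lam and Shen \cite{DHJLS}. Their Thm.~1.1 gives, for large $M$,
\begin{equation}\label{eq:old}
\overline\nu((M,\infty))\le C\,\PP(t_e>M)\min\left\{e^{-cM},\ \PP(t_e>M/4)^{2-2/d}\right\}.
\end{equation}
Their Thm.~1.2 bounds the frequency of weights $\ge M$ from below by $\PP(t_e\in[M,2M])^{2d}\,\PP(t_e\ge M)^{CM}$. The exponents in these bounds have orders $M$ and $M\log M$ for power laws, and $M$ and $M^2$ for exponential weights.

In Thms.~\ref{thm:upper} and \ref{thm:lower} we find the order of the exponent for every unbounded distribution satisfying \eqref{eq:useful}. In Thm.~\ref{thm:exact} we find its leading constant for a class that contains all power laws and, when $d\ge3$, the stretched exponential and exponential laws.

\subsection{Main results}

\subsubsection{Bounds for the right tail}
Except in Prop.~\ref{prop:general}, we assume that $t_e$ is unbounded. Set
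\[
H(t)=-\log\PP(t_e\ge t)\quad\text{and}\quad h(t)=1+H(t).
\]
For an integer $k\ge1$ and $M>0$, define
\begin{align*}
G(k,M)&=\inf\Big\{\sum_{j=1}^n j^{d-2}h(w_j):\ 1\le n\le k,\ w_j\ge0,\ \sum_{j=1}^n w_j\ge M\Big\},\\
J(M)&=\sum_{1\le k\le M}G(k,M).
\end{align*}
One can read $G(k,M)$ as the cost of delaying by time $M$ every exit from a vertex of a $(d-1)$-dimensional box of side $k$. The $j$-th layer around the vertex has about $j^{d-2}$ edges, and each receives weight $w_j$. The sum defining $J$ runs over concentric shells around a heavy edge. We always have $J(M)/M\to\infty$ and $J(M)\le Mh(M)$.

\begin{thm}\label{thm:upper}
Assume \eqref{eq:pc}. There are $c,C>0$ such that for all $x\in\ZZ^d$, all $M>r$, and all Borel $A\subset[M,\infty)$,
\[
\EE\overline N(0,x,A)\le C\,\PP(t_e\in A)\left(1+e^{-cJ(cM)}|x|\right).
\]
\end{thm}

As in \cite{Nak}, the proof uses the fact that no shell around a heavy edge of a geodesic can contain a fast shortcut. For a general distribution, a union bound over the points where the geodesic meets the shells is too expensive. We instead select one random connected set that contains all the relevant large weights, and show deterministically that it costs at least $cG(k,cM)$ in the $k$-th shell.

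\begin{thm}\label{thm:lower}
Assume \eqref{eq:useful}. There is $C>0$ such that for all $M\ge C$, all $x$ with $|x|\ge CM$, and all Borel $A\subset[0,2M]$,
\[
\EE\underline N(0,x,A)\ge\PP(t_e\in A)\,e^{-CJ(M)}|x|.
\]
\end{thm}

This is proved by an edge modification in the tradition of \cite{BK,Nak,DHJLS}. We insert a fast path and surround part of it with heavy edges, arranged according to near-minimizers for $G$. The two theorems match in the following sense.

\begin{cor}\label{cor:match}
Assume \eqref{eq:useful} and put $p_M=\PP(t_e\in[M,2M])$. There are $c,C>0$ such that for all large $M$,
\[
p_M\,e^{-CJ(M)}\le\underline\nu([M,2M])\le\overline\nu([M,2M])\le p_M^{1/2}e^{-cJ(M)},
\]
and $\overline\nu([M,\infty))\le e^{-cJ(M)}$. In particular, whenever $p_M>0$, both $-\log\underline\nu([M,2M])$ and $-\log\overline\nu([M,2M])$ are of order $J(M)+\log(1/p_M)$.
\end{cor}

\begin{rem}\label{rem:examples}
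If $H(t)/t^\beta$ is comparable at infinity to a nonincreasing function for some $\beta\in(0,d-1)$, then $J(M)\asymp MH(M)$. If $H(t)\asymp t^\beta$, then
\[
J(M)\asymp\begin{cases}
M^{1+\beta}&\text{if }0<\beta<d-1,\\
M^d/(\log M)^{d-2}&\text{if }\beta=d-1,\\
M^d&\text{if }d-1<\beta<d,\\
M^d\log M&\text{if }\beta=d,\\
M^\beta&\text{if }\beta>d.
\end{cases}
\]
Solving $J(M)=\log|x|$ in these cases gives the orders that Nakajima \cite{Nak} found for the largest weight.
\end{rem}

\subsubsection{The constant in the exponent}
Let $\mu$ be the time constant, the norm on $\mathbb R^d$ for which $T(0,nz)/n\to\mu(z)$ in probability for $z\in\ZZ^d$. Put $\mu_1=\mu(\eo)$; under \eqref{eq:useful}, $\mu_1>r$. For $d=2$ put $\kappa=\min_{s\ge0}\,(\mu(s,1)-rs)$, which equals $\mu_1$ if $r=0$. Define
\[
Q(M)=\frac{MH(M)}{\kappa}\quad\text{if }d=2,\qquad
Q(M)=\frac{4(d-1)}{\mu_1-r}\int_0^{M/2}H(t)\,dt\quad\text{if }d\ge3.
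\]

\begin{thm}\label{thm:exact}
Assume \eqref{eq:useful} and that $H$ is asymptotic at infinity to a concave function. If $d=2$, assume also that $H(2t)/H(t)\to1$. For each $\epsilon>0$ there is $C$ such that for $M\ge C$, $|x|\ge CM$, and Borel $A$,
\begin{align*}
\EE\overline N(0,x,A)&\le\PP(t_e\in A)\left(C+e^{-(1-\epsilon)Q(M)}|x|\right)&&\text{if }A\subset[M,\infty),\\
\EE\underline N(0,x,A)&\ge\PP(t_e\in A)\,e^{-(1+\epsilon)Q(M)}|x|&&\text{if }A\subset[0,M).
\end{align*}
\end{thm}

The two formulas for $Q$ come from different optimal strategies. When $d\ge3$, the geodesic runs through a thin tube of heavy edges. When $d=2$, it passes through a wall.

\begin{rem}
Apply the lower bound at level $(1+\epsilon)M$ to $A=[M,(1+\epsilon)M)$, and let $\nu$ be either $\underline\nu$ or $\overline\nu$. If $\PP(t_e\ge M)\sim M^{-\alpha}$ for some $\alpha>0$, we obtain
\[
\lim_{M\to\infty}\frac{-\log\nu([M,\infty))}{M\log M}=
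\begin{cases}\alpha/\kappa&\text{if }d=2,\\ 2(d-1)\alpha/(\mu_1-r)&\text{if }d\ge3.\end{cases}
\]
For mean-one exponential weights and $d\ge3$, we obtain $-\log\nu([M,\infty))\sim(d-1)M^2/(2\mu_1)$. Outside the hypotheses of Thm.~\ref{thm:exact}, for instance for exponential weights in the plane, we determine the order of the exponent but not the constant.
\end{rem}

\subsection{Bounds for general sets $A$}
The authors of \cite{DHJLS} ask for the best exponent $a$ in a bound of the form $C\PP(t_e\in A)^a|x|$. They obtain $a=1/d$ for general $A$, and $a=1$ for sets bounded away from $r$. The next result removes this separation. It is also the reason that Thm.~\ref{thm:upper}, unlike \cite[Thm.~1.1]{DHJLS}, has no factor $1/F(M)$.

\begin{prop}\label{prop:general}
Assume \eqref{eq:pc}; the weights may be bounded. There is $C>0$ such that for all $x\in\ZZ^d$ and all Borel $A\subset(r,\infty)$,
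\[
\EE\overline N(0,x,A)\le C\,\PP(t_e\in A)|x|.
\]
\end{prop}

For the count along a single self-avoiding geodesic, the bound extends to every Borel set $A$. Indeed, if $r\in A$ is an atom, it follows from the linear bound on the expected length of the geodesic.

\subsection{Outline of the paper}
Sec.~\ref{sec:prelim} collects quoted results and properties of $J$, and deduces Cor.~\ref{cor:match}. Thms.~\ref{thm:upper}, \ref{thm:lower} and \ref{thm:exact} are proved in Secs.~\ref{sec:upper}, \ref{sec:lower} and \ref{sec:exact}. The proof of Prop.~\ref{prop:general}, in Sec.~\ref{sec:general}, does not depend on those three sections.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ may change from line to line. Unless we say otherwise, they depend only on $d$ and $F$. We take $x\ne0$ throughout.

Write $B(n)=[-n,n]^d\cap\ZZ^d$, $S(n)=\{y\in\ZZ^d:\|y\|_\infty=n\}$, and $e_0=\{0,\eo\}$. The edge $\{y,y+\mathbf e_i\}$ is \underline{based} at $y$, and $E(V)$ is the set of edges based in $V$. A path is \underline{oriented} if its length is the $\ell^1$-distance between its endpoints. It is \underline{straight} if, in addition, it stays within distance $d$ of the segment joining them. Any two vertices are joined by a straight path.

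Vertices are \underline{$*$-adjacent} if their $\ell^\infty$-distance is $1$. A given vertex lies in at most $C^n$ $*$-connected sets of size $n$. For finite $U$, let $\ext U$ be the infinite connected component of $\ZZ^d\setminus U$. Let $\partial^*U$ be the set of vertices of $\ext U$ that are $*$-adjacent to $U$.

\subsection{Quoted results}
The following facts hold under \eqref{eq:pc} and need no moment assumption.
\begin{enumerate}
\item[(Q1)] Almost surely $T(0,S(n))\to\infty$ \cite[Prop.~5.8]{Kesten}. Hence geodesics exist, even after finitely many weights are changed. Let $\GEO(0,x)$ be a self-avoiding geodesic with the most edges. For $\lambda\ge C$, we have $\PP(\#\GEO(0,x)\ge\lambda|x|)\le\exp(-c(\lambda|x|)^{1/d})$ \cite[Prop.~2.1]{DHJLS}. In particular, $\EE\#\GEO(0,x)\le C|x|$.
\item[(Q2)] The norm $\mu$ has the symmetries of the lattice, so $\mu_1\|z\|_\infty\le\mu(z)\le\mu_1\|z\|_1$. For each $\epsilon>0$ there are $c,C$ with $\PP(T(0,z)<\mu(z)-\epsilon n)\le Ce^{-cn}$ for all $n\ge\|z\|_1$ \cite[Thm.~3]{Ahl}.
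\item[(Q3)] Fix $M_0$ with $F(M_0)$ close to $1$. Let $I$ be the infinite cluster of edges of weight at most $M_0$, and $d_I$ its graph distance. Some path from $0$ to $S(n)$ misses $I$ with probability at most $Ce^{-cn}$. Also $\PP(0,z\in I,\ d_I(0,z)\ge n)\le Ce^{-cn}$ for $n\ge C|z|$. See \cite{AP} and \cite[Lems.~2.2 and 2.3]{DHJLS}.
\item[(Q4)] Let $\tilde z$ be a point of $I$ closest to $z$ in $\ell^1$-distance, with ties broken in a translation-covariant way. Almost surely, $T(\tilde0,\tilde z)=\mu(z)+o(|z|)$ as $|z|\to\infty$ \cite[Thm.~3]{CT}.
\item[(Q5)] If $U$ is finite and $*$-connected, then $\partial^*U$ is connected, and the set of vertices of $\ext U$ adjacent to $U$ is $*$-connected \cite{Kesten,Timar}.
\end{enumerate}
Under \eqref{eq:useful}, there is $\delta\in(0,1]$ with $\PP(T(0,z)<(r+\delta)\|z\|_1)\le e^{-c\|z\|_1}$ \cite[Sec.~5]{BK}. Therefore
\begin{equation}\label{eq:delta}
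\mu(z)\ge(r+\delta)\|z\|_1.
\end{equation}

\subsection{The variable $D_e$}
We use a version of the variable $D_e$ of \cite{DHJLS}. Let $T_e^0$ be the value of $T(0,x)$ when $t_e$ is set to $0$. Let $T_e^\infty$ be the infimum of $T(\gamma)$ over paths from $0$ to $x$ that avoid $e$. Put
\[
D_e=T_e^\infty-T_e^0\quad\text{and}\quad q_x(M)=\sum_e\PP(D_e\ge M).
\]
If $e$ is on a geodesic, then $t_e\le D_e$. If $t_e<D_e$, then $e$ is on every geodesic. Since $D_e$ is independent of $t_e$,
\begin{equation}\label{eq:reduce}
\begin{aligned}
\EE\overline N(0,x,A)&\le\PP(t_e\in A)\,q_x(M)&&\text{if }A\subset[M,\infty),\\
\EE\underline N(0,x,A)&\ge\PP(t_e\in A)\,q_x(M)&&\text{if }A\subset[0,M).
\end{aligned}
\end{equation}
Let $\gamma_e$ be the first self-avoiding optimal path for $T_e^0$ in a fixed ordering. If $D_e\ge M>0$, then $\gamma_e$ contains $e$. Let $p,q$ be vertices of $\gamma_e$ on opposite sides of $e$. Substituting another path for the part of $\gamma_e$ between them shows that
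\begin{equation}\label{eq:noshort}
T(\sigma)\ge M+r(\|p-q\|_1-1)\quad\text{for each path $\sigma$ from $p$ to $q$ that avoids $e$.}
\end{equation}

\subsection{The function $J$}
The function $G$ is nonincreasing in $k$ and nondecreasing in $M$, and $1\le G(k,M)\le G(1,M)=h(M)$.

\begin{lem}\label{lem:J}
We have $J(M)/M\to\infty$. For each integer $m\ge1$,
\begin{gather}
G(k,M)\le G(mk,mM)\le m^{d-1}G(k,M),\label{eq:Gscale}\\
J(mM)\le m\,h(mM)+m^dJ(M).\label{eq:Jscale}
\end{gather}
\end{lem}
\begin{proof}
A sequence with sum at least $M$ has at least $\sqrt M$ terms or has a term that is at least $\sqrt M$. So $G(k,M)\ge\min\{\sqrt M,h(\sqrt M)\}$, which gives the first claim. For the left inequality in \eqref{eq:Gscale}, keep only the $k$ largest terms of a sequence. For the right one, repeat each term $m$ times. For \eqref{eq:Jscale}, bound $G(k,mM)$ by $h(mM)$ if $k<m$, and by $m^{d-1}G(\lfloor k/m\rfloor,M)$ otherwise.
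\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:match}]
The lower bound is contained in Thm.~\ref{thm:lower}. For $A\subset[M,\infty)$, Thm.~\ref{thm:upper} gives
\[
\overline\nu(A)\le C\,\PP(t_e\in A)^{1/2}\exp\left(-H(M)/2-cJ(cM)\right).
\]
By \eqref{eq:Jscale}, $J(M)\le C(h(M)+J(cM))$, and both upper bounds follow.
\end{proof}

To check Rem.~\ref{rem:examples}, we may take $M\ge w_1\ge w_2\ge\cdots$. In the first case, $h(w)\ge c(w/M)^\beta h(M)$ for $w\le M$. Some $j$ has $w_j\ge cMj^{-(d-1)/\beta}$, because this power of $j$ is summable. The first $j$ terms then contribute at least $ch(M)$.

Next let $H(t)\asymp t^\beta$ and $k\le M$. If $\beta>d-1$, H\"older's inequality gives $G(k,M)\ge cM^\beta k^{d-1-\beta}$, and $w_j=M/k$ attains this order. If $\beta=d-1$, it gives $G(k,M)\ge cM^{d-1}(1+\log k)^{2-d}$. This order is attained by taking $w_j$ proportional to $1/j$ for $j\le\lceil\sqrt k\,\rceil$. Summing over $k$ gives the table.

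\section{Proof of Thm.~\ref{thm:upper}}\label{sec:upper}

We first estimate the probability of a local event, and then sum over edges.

\begin{df}
For an integer $R\ge1$, let $\mathcal B(R,M)$ be the event that $B(R)$ contains vertex-disjoint paths $\pi^-$ from $0$ to $S(R)$ and $\pi^+$ from $\eo$ to $S(R)$ with the following property. For all $p\in\pi^-$ and $q\in\pi^+$, each path $\sigma$ in $B(R)$ from $p$ to $q$ that avoids the edge $e_0$ satisfies
\[
T(\sigma)\ge M+r(\|p-q\|_1-1).
\]
\end{df}

Suppose $e$ is based at $z$ and $0,x\notin z+B(R)$. By \eqref{eq:noshort}, $\{D_e\ge M\}$ is contained in a translated and rotated copy of $\mathcal B(R,M)$.

For a vertex $y$ and a finite set $V$, put
\[
\zeta_y=\sum_{f\in E(\{y\})}h(t_f)\quad\text{and}\quad\zeta(V)=\sum_{y\in V\setminus\{0\}}\zeta_y.
\]
The $\zeta_y$ are i.i.d. Since $\PP(H(t_e)\ge u)\le e^{-u}$, we have $\EE e^{\theta\zeta_y}<\infty$ for every $\theta<1$. The next lemma selects a greedy lattice animal (compare \cite{CGGK}) with a penalty on its size.

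\begin{lem}\label{lem:W}
Let $\theta\in(0,1)$ and let $K$ be sufficiently large, depending on $\theta$. There is a random finite $*$-connected set $W\ni0$ such that
\begin{enumerate}
\item $\PP(\zeta(W)\ge u)\le e^{-\theta u}$ for all $u>0$, and
\item $\zeta(V\setminus W)\le K\,\#(V\setminus W)$ whenever $V$ is finite and $V\cup W$ is $*$-connected.
\end{enumerate}
\end{lem}
\begin{proof}
For a finite $*$-connected set $V\ni0$, let $\Psi(V)=\zeta(V)-K(\#V-1)$. Put $\theta'=(1+\theta)/2$. For $u\ge0$ and large $K$, Markov's inequality gives
\[
\sum_{V\ne\{0\}}\PP(\Psi(V)\ge0,\ \zeta(V)\ge u)\le e^{-\theta u}\sum_{n\ge1}\left(Ce^{-(\theta'-\theta)K}\,\EE e^{\theta'\zeta_y}\right)^n\le e^{-\theta u}.
\]
Taking $u=0$, we see that almost surely only finitely many $V$ have $\Psi(V)\ge0$. Since $\Psi(\{0\})=0$, there is a maximizer $W$, and $\Psi(W)\ge0$. Item 1 follows from the display, and item 2 from $\Psi(V\cup W)\le\Psi(W)$.
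\end{proof}

Call $y$ \underline{bad} if $y=0$ or $\zeta_y>3K$. A \underline{bad cluster} is a $*$-connected component of the set of bad vertices. An edge based at a vertex that is not bad has weight at most $M_1=\sup\{t:h(t)\le3K\}<\infty$.

By item 2, no bad vertex outside $W$ is $*$-adjacent to $W$. So each bad cluster is either contained in $W$ or disjoint from it. In the second case we call it \underline{free}.

Let $V\ni0$ be finite and $*$-connected. If $U$ is a finite set of bad vertices outside $W$ and $V\cup U$ is $*$-connected, then item 2 gives $3K\#U\le K(\#V+\#U)$. Hence
\begin{equation}\label{eq:free}
\text{the free clusters that meet $V$ have at most $\#V/2$ vertices in total.}
\end{equation}
In particular, all bad clusters are finite. Moreover,
\begin{equation}\label{eq:outside}
0,\eo\in\ext U\quad\text{for each free cluster }U.
\end{equation}
Indeed, $\eo\notin U$ because $0$ is bad and lies in $W$. If $0\notin\ext U$, then $U$ meets both halves of the first axis, so it contains $n\eo$ for some $0<n<\#U$. This contradicts \eqref{eq:free} for $V=\{0,\eo,\dots,n\eo\}$.

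The next lemma is the usual bypass of a cluster along its boundary, as in \cite{CD,Kesten,AP}. Note that $\partial^*U$ contains no bad vertex and has at most $3^d\#U$ vertices.

\begin{lem}\label{lem:bypass}
Let $U$ be a bad cluster and let $\pi^-,\pi^+$ be paths that both meet $\ext U$. Let $\sigma$ be a path from $\pi^-$ to $\pi^+$ that meets $U$. There is a path from $\pi^-$ to $\pi^+$ that avoids $U$ and consists of an initial segment of $\sigma$, a self-avoiding path in $\partial^*U$, and a final segment of $\sigma$. The initial (final) segment is absent when the first (last) vertex of $\sigma$ is not in $\ext U$.
\end{lem}
\begin{proof}
If $\sigma$ starts in $\ext U$, follow it until just before it first meets $U$. We are then in $\partial^*U$. Otherwise $\pi^-$ has vertices both in and outside $\ext U$, so it meets $\partial^*U$, and we start there. Treat the other end in the same way, and join the two vertices of $\partial^*U$ using (Q5).
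\end{proof}

The function $G$ enters through a deterministic estimate, proved by the standard device of averaging over random paths.

\begin{lem}\label{lem:shell}
Let $k\ge1$ and $v,w\in S(k)$, and let $s_f\ge0$ be weights on the edges of $S(k)$. Suppose that each path in $S(k)$ from $v$ to $w$ with at most $12dk$ edges has total weight at least $M>0$. Then
\[
\Sigma:=\sum_{f:\,s_f>0}h(s_f)\ge c\,G(k,M/(12d)).
\]
\end{lem}
\begin{proof}
Let $\Pi$ be a face of $S(k)$. For $y,z\in\Pi$, fix a straight path $\sigma(y,z)$. It lies in $\Pi$ and has at most $2dk$ edges. Writing $f_1,f_2,\dots$ for its edges in order, set
\[
Z(y,z)=\sum_{j:\,s_{f_j}>0}j^{d-2}h(s_{f_j}).
\]
Fix $y$ and choose $z$ uniformly in $\Pi$. An edge $f$ can appear in $\sigma(y,z)$ in only one position $j$, which is determined by its distance from $y$. For it to appear, $z$ must lie within distance $Ck/j$ of the line through $y$ and the midpoint of $f$. This has probability at most $Cj^{2-d}$. So the mean of $Z(y,z)$ is at most $C\Sigma$. It follows that for any $y,y'\in\Pi$, some $z\in\Pi$ has $Z(y,z)+Z(y',z)\le2C\Sigma$.

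Choose $v=v_0,v_1,v_2,v_3=w$ so that consecutive points share a face. We obtain six straight paths, each with $Z\le2C\Sigma$, which together join $v$ to $w$. One of them has weight at least $M/6$. Deleting its zero weights only lowers the positions of the others, so $G(2dk,M/6)\le2C\Sigma$. Now apply \eqref{eq:Gscale}.
\end{proof}

\begin{prop}\label{prop:block}
There is $c>0$ such that for all integers $R\ge1$ and all $M\ge1$,
\[
\PP(\mathcal B(R,M))\le\exp\Big(-c\sum_{1\le k\le c\min\{R,M\}}G(k,cM)\Big).
\]
\end{prop}
\begin{proof}
Take $\theta=1/2$ in Lem.~\ref{lem:W}, and suppose that $\mathcal B(R,M)$ occurs. Let $k\ge1$ satisfy
\[
9dk\le R\quad\text{and}\quad(12+7\cdot3^d)\,dkM_1\le M/2.
\]
Pick $v\in\pi^-\cap S(k)$ and $w\in\pi^+\cap S(k)$. Let $\sigma$ be any path in $S(k)$ between them with at most $12dk$ edges.

The path $\sigma$ is contained in a $*$-connected set $V\ni0$ with $\#V\le14dk$. By \eqref{eq:free}, the free clusters that meet $\sigma$ have at most $7dk$ vertices in total. By \eqref{eq:outside}, we may bypass them one after another with Lem.~\ref{lem:bypass}; no step adds a bad vertex. The result is a path $\sigma'$ from $\pi^-$ to $\pi^+$ that lies in $B(9dk)$ and avoids both $0$ and all free clusters.

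The path $\sigma'$ has at most $(12+7\cdot3^d)dk$ edges. Each of them either has weight at most $M_1$ or is an edge of $\sigma$ in $E(W)$. Therefore
\[
M\le T(\sigma')\le\frac M2+\sum_{f\in\sigma}t_f\mathbf 1_{\{f\in E(W)\}}.
\]
Since $\sigma$ was arbitrary, Lem.~\ref{lem:shell} applies to $s_f=t_f\mathbf 1_{\{f\in E(W)\}}$. It gives $\zeta(W\cap S(k))\ge cG(k,M/(24d))$. Sum over $k$ and use item 1 of Lem.~\ref{lem:W}.
\end{proof}

To pass from the local event to $q_x(M)$, we resample a box. The lattice animal bound of \cite{DHJLS} would lose a factor $1/d$ in the exponent, which we cannot afford in Thm.~\ref{thm:exact}.

\begin{lem}\label{lem:transfer}
For each $L\ge1$ there is $C=C(L)$ such that for $M\ge C$ and integers $1\le R\le LM$,
\[
q_x(M)\le C+e^{CR}\,\PP(\mathcal B(R,M))\,|x|.
\]
\end{lem}
\begin{proof}
Let $e$ be based at $z$. Suppose first that $z$ has $\ell^\infty$-distance $k+1$ from $\{0,x\}$, where $1\le k<R$. By Prop.~\ref{prop:block} and $G\ge1$,
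\[
\PP(D_e\ge M)\le\PP(\mathcal B(k,M))\le e^{-c\lfloor ck/L\rfloor}.
\]
So the edges based within distance $R$ of $0$ or $x$ contribute at most $C$ to $q_x(M)$.

Now suppose that $\Lambda=z+B(R)$ contains neither $0$ nor $x$. Let $T_{\rm out}$ be the passage time over paths that use no edge of $\Lambda$. Let $\mathcal A$ be the event that for some $u,v\in\Lambda$,
\[
T_{\rm out}(0,u)+M+r(\|u-v\|_1-1)+T_{\rm out}(v,x)\le T_{\rm out}(0,x).
\]
If $D_e\ge M$, this holds with $u,v$ the first and last vertices of $\gamma_e$ in $\Lambda$. The event $\mathcal A$ is independent of the weights in $\Lambda$, so
\[
\PP(D_e\ge M)\le\PP(\mathcal A)\,\PP(\mathcal B(R,M)).
\]

Put $\eta=1/(8dL)$. Condition on weights outside $\Lambda$ for which $\mathcal A$ occurs, and fix an oriented path from $u$ to $v$. With probability at least $F(r+\eta)^{2dR}$, all its weights are at most $r+\eta$. Its passage time is then at most $r\|u-v\|_1+M/4$. For $M>2r$ this gives $T(0,x)<T_{\rm out}(0,x)$. Hence
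\[
\PP(\mathcal A)\le F(r+\eta)^{-2dR}\,\PP(\GEO(0,x)\text{ meets }\Lambda).
\]
By (Q1), the sum of the last probability over $e$ is at most $CR^d|x|$.
\end{proof}

To prove Thm.~\ref{thm:upper}, take $R=\lceil M\rceil$. Prop.~\ref{prop:block} and Lem.~\ref{lem:transfer} give
\[
q_x(M)\le C+e^{CM-cJ(cM)}|x|.
\]
Since $J(cM)/M\to\infty$, the theorem follows from \eqref{eq:reduce} for large $M$. For bounded $M$ it follows from Prop.~\ref{prop:general}.\qed

\begin{rem}
There are $2d-2$ edge-disjoint paths of length three from $0$ to $\eo$ in $B(1)$. So Lem.~\ref{lem:transfer} with $R=1$ gives $q_x(M)\le C+C\,\PP(t_e\ge M/3)^{2d-2}|x|$. This improves the second term of the minimum in \eqref{eq:old} as well.
\end{rem}

\section{Proof of Thm.~\ref{thm:lower}}\label{sec:lower}

Steps 1--4 reduce lower bounds for $q_x(M)$ to a deterministic construction, which is carried out in Step 5. The reduction is used again in Sec.~\ref{sec:exact}.

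\medskip\noindent
{\bf Step 1: Barriers.} Take $\delta$ from \eqref{eq:delta}, fix $\epsilon\in(0,\delta/2)$, and put
\[
L_0=\frac4\delta+\frac{2+4(r+1)/\delta}{\mu_1}.
\]
An edge is \underline{off-axis} if it is not contained in the axis $\ZZ\eo$. Let $i\ge0$ and $j\ge1$ satisfy $i+j\le4M/\delta$. A \underline{detour} of \underline{span} $i+j$ is a path of off-axis edges in $B(L_0M)$ from $-i\eo$ to $j\eo$ that has no other vertex on the axis.

\begin{df}
A family of numbers $b_f\ge0$, indexed by the off-axis edges of $B(L_0M)$, is an \underline{$(M,\epsilon)$-barrier} if the following holds. Let $s_f\ge b_f$ be any weights under which each path of these edges, with endpoints $y,z$, has weight at least $\mu(z-y)-\epsilon M$. Then each detour of span $k$ has $s$-weight at least $M+(r+\epsilon)k$.
\end{df}

\begin{prop}\label{prop:implant}
Assume \eqref{eq:useful}. There is $C=C(\epsilon)$ such that for $M\ge C$, $|x|\ge CM$, and each $(M,\epsilon)$-barrier,
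\[
q_x(M)\ge\exp\Big(-CM-\sum_fH(b_f)\Big)|x|.
\]
\end{prop}

\medskip\noindent
{\bf Step 2: Black boxes.} Let $n=2\lceil L_1M\rceil$, where the large constant $L_1$ will be fixed in Step 3. Call $B(n)$ \underline{black} if both of the following hold.
\begin{enumerate}
\item Each path in $B(4dn)$, with endpoints $y,z$, has passage time at least $\mu(z-y)-\epsilon M$.
\item Let $y,z\in B(2n)$. Let $\pi$ be a path in $y+B(M)$ from $y$ to $y+S(\lfloor M\rfloor)$, and let $\pi'$ be such a path for $z$. Then $\pi$ and $\pi'$ are joined by a path whose length and passage time are both at most $C_1(\|y-z\|_1+M)$.
\end{enumerate}
By (Q2), (Q3) and a union bound, we can choose $C_1$, independent of $L_1$, so that $\PP(B(n)\text{ is black})\to1$ as $M\to\infty$. The event depends only on the weights in $B(Cn)$.

In a black box, a path from $B(n)$ to $S(4dn)$ takes time at least $2dn\mu_1-\epsilon M$. So item 1 and \eqref{eq:delta} give
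\begin{equation}\label{eq:black}
T(y,z)\ge\mu(z-y)-\epsilon M\ge(r+\delta)\|y-z\|_1-\epsilon M\quad\text{for }y,z\in B(n).
\end{equation}

\medskip\noindent
{\bf Step 3: The edge modification.} In this step the endpoints are vertices $x_0,x_1\notin B(3n)$, and $D_e$ is defined relative to them. Suppose that $B(n)$ is black and that a geodesic from $x_0$ to $x_1$ visits $B(n/2)$.

We choose the ends of the fast path by minimizing a penalized passage time. (A different penalization appears in \cite{J2}.) For $y,z\in B(n)$, put
\[
\Theta(y,z)=T(x_0,y)+(r+\delta/2)\|y-z\|_1+T(z,x_1).
\]
Let $(u,v)$ be the first minimizer in a fixed ordering. The geodesic passes through a vertex of $S(n)$ and later through a vertex of $B(n/2)$. Applying \eqref{eq:black} to these two gives, for large $L_1$,
\begin{equation}\label{eq:gain}
\Theta(u,v)\le T(x_0,x_1)-\delta n/8.
\end{equation}
Let $\gamma^0$ be a geodesic from $x_0$ to $u$, and $\gamma^1$ one from $v$ to $x_1$. Apply item 2 to their parts near $u$ and $v$. This yields
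\[
T(x_0,x_1)\le\Theta(u,v)+C_1(\|u-v\|_1+M).
\]
Thus $\|u-v\|_1\ge\delta n/(16C_1)$ for large $L_1$.

Let $\sigma$ be the oriented path from $u$ to $v$ that changes the coordinates one after another. Let $e$ be a middle edge of its longest line segment, chosen by a fixed rule. This segment has at least $c_1n$ edges on each side of $e$, where $c_1=\delta/(64dC_1)$. Write $\sigma^-$ and $\sigma^+$ for the parts of $\sigma$ before and after $e$.

Move the barrier by a lattice isometry that takes $e_0$ to $e$, with $0$ going to $\sigma^-$. Let $\Delta$ be the image of $B(L_0M)$. For large $L_1$, we have $\Delta\subset B(2n)$, and $\sigma$ meets $\Delta$ exactly in its axis.

We claim that
\begin{equation}\label{eq:avoid}
\text{$\gamma^0$ and $\gamma^1$ use no edge of $\sigma$ and no vertex of $\Delta$.}
\end{equation}
If $\gamma^0$ contained a vertex $p\ne u$ of $\sigma$, we would have $\Theta(p,v)<\Theta(u,v)$. If $\gamma^0$ met $\Delta$, then item 2 would give $p\in\sigma^+$ with $T(x_0,p)\le T(x_0,u)+C_1(dL_0+2)M$. Since $\|p-v\|_1\le\|u-v\|_1-c_1n$, we would again have $\Theta(p,v)<\Theta(u,v)$ for large $L_1$. The argument for $\gamma^1$ is symmetric. We now fix $L_1$, requiring also that $\delta c_1n/4\ge M$.

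Put $\eta=\min\{\epsilon,\delta c_1/(8d)\}$. Let $A^*_{u,v}$ be the event that $t_f\le r+\eta$ on $\sigma$ and $t_f\ge b_f$ on the off-axis edges of $\Delta$. For each fixed pair $(u,v)$,
\begin{equation}\label{eq:cost}
\PP(A^*_{u,v})\ge F(r+\eta)^{2dn}\exp\Big(-\sum_fH(b_f)\Big).
\end{equation}
Define weights $(t'_f)$ as follows. If $t_f$ violates the condition imposed on it, replace it by an independent sample conditioned to satisfy that condition. Keep all other weights. For fixed $(u,v)$, the law of $(t'_f)$ is $\PP(\,\cdot\mid A^*_{u,v})$, and $t'_f\ge t_f$ off $\sigma$.

We show that $D_e\ge M$ in the new weights. Write $T'$ for their passage time and $T'_0$ for the corresponding value of $T_e^0$. Following $\gamma^0$, $\sigma$ and $\gamma^1$ and using \eqref{eq:avoid}, we get
\[
T'_0\le\Theta(u,v)-\frac\delta2\|u-v\|_1+\frac{\delta c_1n}{4}.
\]
Let $\tau$ be a path from $x_0$ to $x_1$ that avoids $e$. We must prove that $T'(\tau)\ge T'_0+M$.

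Suppose first that $\tau$ meets exactly one of $\sigma^\pm$. Let $p,q$ be its first and last vertices on $\sigma$. Then $\|p-q\|_1\le\|u-v\|_1-c_1n$, so
\[
T'(\tau)\ge\Theta(p,q)-\frac\delta2\|p-q\|_1\ge\Theta(u,v)-\frac\delta2\left(\|u-v\|_1-c_1n\right)\ge T'_0+M.
\]
If $\tau$ misses $\sigma$, then $T'(\tau)\ge T(x_0,x_1)\ge\Theta(u,v)$ by \eqref{eq:gain}, and the same conclusion holds.

Suppose now that $\tau$ meets both $\sigma^-$ and $\sigma^+$. It has a subpath $\tau'$ between some $p\in\sigma^-$ and $q\in\sigma^+$, in one order or the other, with no other vertex on $\sigma$. We can replace $\tau'$ by the part of $\sigma$ between $p$ and $q$. So it suffices to show that
\begin{equation}\label{eq:detour}
T'(\tau')\ge M+(r+\epsilon)\|p-q\|_1.
\end{equation}
If $\|p-q\|_1\ge4M/\delta$, this follows from \eqref{eq:black}. Otherwise $p$ and $q$ lie on the axis of $\Delta$. If $\tau'$ leaves $\Delta$, item 1 gives $T'(\tau')\ge\mu_1(L_0-4/\delta)M-\epsilon M$, which is enough by the choice of $L_0$. If it stays in $\Delta$, it is a detour, and \eqref{eq:detour} follows from item 1 and the definition of a barrier.

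We have shown that for each pair $(u,v)$ that can occur,
\begin{equation}\label{eq:modify}
\PP(D_e\ge M)\ge\PP(A^*_{u,v})\,\PP\left(\begin{array}{c}B(n)\text{ is black, a geodesic visits }B(n/2),\\ \text{and the chosen minimizer is }(u,v)\end{array}\right).
\end{equation}

\medskip\noindent
{\bf Step 4: Counting boxes.} Call $z\in\ZZ^d$ black if $nz+B(n)$ is black in the translated sense. These events have a range of dependence that is bounded in $M$, and their probability tends to $1$. By a Peierls bound, the following has probability at least $1/2$ for large $M$: in each finite $*$-connected set containing $0$, at least half of the sites are black.

The sites $z$ for which $\GEO(0,x)$ visits $nz+B(n/2)$ form such a set, of size at least $\|x\|_\infty/n$. At most $2\cdot7^d$ sites have $0$ or $x$ in $nz+B(3n)$. So for $|x|\ge CM$, the expected number of boxes to which Step 3 applies is at least $c|x|/n$.

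Sum the translates of \eqref{eq:modify} over $z,u,v$. Each edge arises from at most $Cn^{2d}$ triples. Together with \eqref{eq:cost}, this proves Prop.~\ref{prop:implant}.

\medskip\noindent
{\bf Step 5: A barrier of cost $CJ(M)$.} Take $\epsilon=\delta/4$. We construct a $(5M/2,\epsilon)$-barrier. Let $m$ be an integer with $m\ge5/2+10(r+1)/\delta$. Detours now have span at most $10M/\delta\le mM$, and the weight required of them is at most $mM$. We impose the following lower bounds on off-axis edges.
\begin{enumerate}
\item On edges of $B(m+3)$, the bound is $M$.
\item Let $k=2^am$, where $a\ge0$ is an integer and $2^a\le M$. Choose a sequence $(w_l)$ that is admissible for $G(k,mM)$ and has cost at most $2G(k,mM)$. For each of the two segments $\pm[k,2k]\eo$, the bound is $w_l$ on edges that join a vertex at $\ell^\infty$-distance $l-1$ from the segment to one at distance $l$.
\end{enumerate}
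Let $b_f$ be the largest bound imposed on $f$, or $0$ if there is none.

Consider a detour from $-i\eo$ to $j\eo$. It has at least three edges. If $i,j<m$, its first three edges lie in $B(m+3)$, so its weight is at least $3M$. This exceeds $5M/2+2m(r+1)$ for large $M$. Otherwise one endpoint lies in a segment $\pm[k,2k]\eo$ from item 2, and the other is at distance at least $k$ from that segment. The detour crosses every layer, so its weight is at least $\sum_lw_l\ge mM$. Thus $(b_f)$ is a barrier.

For $l\le k$, the $l$-th layer has at most $Ckl^{d-2}$ edges. By \eqref{eq:Gscale} and the monotonicity of $G$ in $k$,
\[
\sum_fH(b_f)\le Ch(M)+C\sum_{a:\,2^a\le M}2^aG(2^a,M)\le CJ(M).
\]
Prop.~\ref{prop:implant} now gives $q_x(5M/2)\ge e^{-CJ(M)}|x|$, and \eqref{eq:reduce} completes the proof.\qed

\section{Proof of Thm.~\ref{thm:exact}}\label{sec:exact}

By hypothesis $H\sim\phi$ for a concave function $\phi$. After changing $\phi$ on a bounded set and adding a constant, we may assume that it is concave, increasing and Lipschitz on $[0,\infty)$, with $\phi(0)=0$. Then $\phi$ is subadditive, $h\ge c\phi$, and $Q(M)\asymp M\phi(M)$. In particular,
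\[
Q(M)/M\to\infty\quad\text{and}\quad Q(M)=o(M^{d-1/2}).
\]
Concavity also gives $Q(\lambda M)\le(\lambda^2+o(1))Q(M)$ for each $\lambda\ge1$. By \eqref{eq:reduce}, we only need to estimate $q_x(M)$. It suffices to do so for small $\epsilon$, with $C\epsilon$ in place of $\epsilon$ in the exponents.

\subsection{The lower bound}
By Prop.~\ref{prop:implant}, we need an $(M,\epsilon)$-barrier with $\sum_fH(b_f)\le(1+C\epsilon)Q(M)$. Below, $b_f=0$ on edges that are not mentioned.

For $d\ge3$, give each of the $2d-2$ off-axis edges at $k\eo$ the value
\[
b_f=\left((1+\epsilon)M/2-(\mu_1-r-\epsilon)|k|\right)_+.
\]
The first and last edges of a detour of span $l$ contribute at least $(1+\epsilon)M-(\mu_1-r-\epsilon)l$. The rest contributes at least $\mu_1l-\epsilon M$. So this is a barrier, and for large $M$,
\[
\sum_fH(b_f)\le(2d-2)\Big(H(M)+\frac2{\mu_1-r-\epsilon}\int_0^{(1+\epsilon)M/2}H(t)\,dt\Big)\le(1+C\epsilon)Q(M).
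\]

For $d=2$, let $\ell=(1+2\epsilon+4\epsilon/\delta)M/(2\kappa)$. Put $b_f=(1+4(r+1)/\delta)M$ on the edges $\{(0,k),(1,k)\}$ with $0<|k|<\ell$. A detour that uses one of them is heavy enough. Any other detour from $-i\eo$ to $j\eo$ visits a point $(0,k)$ with $|k|\ge\ell$. Its weight is at least
\[
\mu(i,k)+\mu(j,k)-2\epsilon M\ge r(i+j)+2\kappa\ell-2\epsilon M\ge M+(r+\epsilon)(i+j).
\]
The cost is at most $2\ell H(CM)$, which is at most $(1+C\epsilon)Q(M)$ because $H$ is slowly varying.

\subsection{The upper bound}
Let $R=\lfloor LM\rfloor$, where $L$ is large and depends only on $d$ and $F$. By Lem.~\ref{lem:transfer}, it suffices to prove that
\begin{equation}\label{eq:goal}
\PP(\mathcal B(R,M))\le e^{-(1-C\epsilon)Q(M)}\quad\text{for large }M.
\end{equation}
We use the set $W$ and the bad clusters of Sec.~\ref{sec:upper}, with $\theta=1-\epsilon$. Given $\epsilon$, we choose $K$ large, then $\eta>0$ small, and then $M$ large. The constants $C$ do not depend on $\epsilon$, $K$ or $\eta$.

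\medskip\noindent
{\bf Step 1: Removing small clusters.} Let $m=\lceil(\log M)^2\rceil$. Let $W^*$ be the set of vertices of $B(R)$ that lie in bad clusters with more than $m$ vertices, and put $E^*=E(W^*\setminus\{0\})$.

The number $\alpha_K=\EE[e^{\theta\zeta_y};\,\zeta_y>3K]$ is small when $K$ is large. Summing over families of disjoint $*$-connected sets that meet $B(R)$ and have more than $m$ vertices, we get
\begin{equation}\label{eq:Wstar}
\EE e^{\theta\zeta(W^*)}\le\exp\Big(\#B(R)\sum_{k>m}C^k\alpha_K^{k-1}\Big)\le2.
\end{equation}

Set $\hat t_f=\min\{t_f,m^2\}$ if $f$ is based in $B(R/2)\setminus W^*$, and $\hat t_f=t_f$ otherwise. Let $\hat T$ be the passage time for these weights over paths in $B(R)$ that avoid $e_0$. We claim that on $\mathcal B(R,M)$,
\begin{equation}\label{eq:hatblock}
\hat T(p,q)\ge M+r(\|p-q\|_1-1)\quad\text{for all }p\in\pi^-,\ q\in\pi^+.
\end{equation}
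Choose $p$, $q$ and a path $\sigma$ between them to minimize $\hat T(\sigma)-r\|p-q\|_1$. It is enough to show that $\hat t=t$ on $\sigma$.

If not, $\sigma$ has an edge with $t_f>\hat t_f=m^2>M_1$. Its base lies in $B(R/2)$ and in a bad cluster $U$ with $\#U\le m$. The paths $\pi^\pm$ reach $S(R)\subset\ext U$, so Lem.~\ref{lem:bypass} applies. The new path lies in $B(R)$ and avoids $f$ and $e_0$. Its new edges have total weight at most $3^dmM_1$, and each endpoint has moved by at most $d(m+1)$. For large $m$, this contradicts minimality.

\medskip\noindent
{\bf Step 2: Passage times along straight paths.} The next lemma says that, away from $W^*$, a macroscopic slowdown is much less likely than $e^{-Q(M)}$.

\begin{lem}\label{lem:bulk}
There are random variables $\chi_v\ge0$, $v\in B(R/4)$, with the following properties for large $M$.
\begin{enumerate}
\item $\PP(\sum_v\chi_v>\eta M^d)\le\exp(-M^{d-1/2})$.
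\item Each straight path $\sigma$ in $B(R/4)\setminus\{0\}$, with endpoints $y,z$, satisfies
\[
\hat T(y,z)\le\mu(z-y)+\sum_{v\in\sigma}\chi_v+\sum_{f\in\sigma\cap E^*}t_f+\epsilon M.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $n=m^4$, and let $\hat T_v$ be $\hat T$ restricted to paths in $v+B(n^2)$. Define
\[
\chi_v=\min\Big\{m^2,\ \frac1n\max_{w:\,\|w-v\|_1=n}\big(\hat T_v(v,w)-\mu(w-v)\big)_+\Big\}.
\]
A piece $\sigma'$ of $\sigma$ with $n$ edges, from $v$ to $w$, satisfies
\[
\hat T(v,w)\le\mu(w-v)+n\chi_v+\sum_{f\in\sigma'\cap E^*}t_f.
\]
(If $\chi_v=m^2$, use the path $\sigma'$ itself.) Cut $\sigma$ at every $n$-th vertex. For one of the $n$ possible offsets, the sum of $n\chi_v$ over the cut points is at most $\sum_{v\in\sigma}\chi_v$. The two leftover pieces cost at most $2nm^2$ plus their weights in $E^*$. Since $\sigma$ is straight, the terms $\mu(w-v)$ add up to at most $\mu(z-y)+CR/n$. This proves item 2.

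For item 1, let $v\notin B(2n^2)$. By (Q2), (Q3) and a Peierls bound for bad clusters, the following all hold outside an event of probability $n^Ce^{-cm}$:
\begin{itemize}
\item $W^*$ does not meet $v+B(n^2)$;
\item each $w\in v+B(n)$ has $\|w-\tilde w\|_1\le dm$ and $T(\tilde v,\tilde w)\le Cn$;
\item each path from $v+B(2n)$ to $v+S(n^2)$ takes time at least $cn^2$.
\end{itemize}
In that case, geodesics from $\tilde v$ to $\tilde w$ stay in $v+B(n^2)$, so $\hat T_v(v,w)\le2dm^3+T(\tilde v,\tilde w)$. By (Q4) and bounded convergence, $\EE\chi_v\to0$ uniformly in these $v$. Hence $\sum_v\EE\chi_v=o(M^d)$.

The variable $\chi_v$ is at most $m^2$ and depends only on the weights in $v+B(2n^2)$. Split $B(R/4)$ into $(5n^2)^d$ residue classes and apply Hoeffding's inequality to each. The probability in item 1 is then at most $(5n^2)^d\exp(-c\eta^2M^d/(m^4n^{2d}))$, which is enough.
\end{proof}

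From now on, consider an outcome in $\mathcal B(R,M)$ with $\sum_v\chi_v\le\eta M^d$ and $\zeta(W^*)\le Q(M)$. We will show that
\begin{equation}\label{eq:det}
\max\{\zeta(W),\zeta(W^*)\}\ge(1-C\epsilon)Q(M).
\end{equation}
By Lem.~\ref{lem:W}, \eqref{eq:Wstar} and Lem.~\ref{lem:bulk}, this implies \eqref{eq:goal}.

By concavity, $\min\{t,a\}\le a\phi(t)/\phi(a)$ for $a>0$. So for our outcome,
\begin{equation}\label{eq:mass}
\sum_{f\in E^*}\min\{t_f,a\}\le CaM\,\phi(M)/\phi(a).
\end{equation}

\medskip\noindent
{\bf Step 3: The case $d=2$.} Let $\mathcal K=\{f\in E^*:t_f>\eta M\}$. Then $\#\mathcal K\cdot H(\eta M)\le\zeta(W^*)$, and $H(\eta M)\sim H(M)$. So $\#\mathcal K\le2M/\kappa$, and \eqref{eq:det} will follow from
\begin{equation}\label{eq:K}
\#\mathcal K\ge(1-C\epsilon)M/\kappa.
\end{equation}
By \eqref{eq:mass}, the edges of $E^*\setminus\mathcal K$ have total weight at most $C\eta M^2$. We look for a short circuit around $e_0$ that avoids $\mathcal K$.

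The minimum defining $\kappa$ is attained at some $s\in[0,1]$. Indeed, for $s\ge1$, symmetry and convexity give $\mu(s,1)\ge\frac{s+1}2\mu(1,1)\ge\mu(1,1)+r(s-1)$. Fix a minimizer $s\le1$. Let $O_1$ be the convex hull of $(\pm1/2,0)$ and $(0,\pm s/2)$, and let $O_2$ be its rotation by a right angle. An \underline{octagon} of \underline{size} $a$ is a translate of $a_1O_1+a_2O_2$, where $a_1,a_2\ge0$ and $a_1+a_2=a$. It may have fewer than eight sides.

An octagon of size $a$ is centrally symmetric and contains the $\ell^1$-ball of radius $sa/2$ about its center. Its $\mu$-perimeter is $2a\mu(s,1)$, since perimeters add under Minkowski sums. Let $p,q$ be boundary points and let $p'$ be opposite to $p$. On the half of the boundary from $p$ to $p'$ that contains $q$, the arc from $p$ to $q$ has $\mu$-length at most
\begin{equation}\label{eq:arc}
a\mu(s,1)-r\|q-p'\|_1\le a\mu(s,1)-rsa+r\|p-q\|_1=\kappa a+r\|p-q\|_1.
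\end{equation}

The dual edge $f^*$ of any edge $f$ lies in an octagon $O$ of size $1$. If an octagon $P$ meets $f^*$ at a point $z$, then $P+O-z$ is an octagon that contains both, and its size exceeds that of $P$ by $1$. We call this operation \underline{absorbing} $f$. The following growth procedure is modeled on the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}.

Put $P_0=\{0\}$ and $N=\lfloor\epsilon M\rfloor$. To build $P_i$ for $i\le N$, start from $P_{i-1}+10(O_1+O_2)$, which contains $P_{i-1}+[-5,5]^2$. As long as the current octagon meets the dual of an unabsorbed edge of $\mathcal K$, absorb that edge. Then enlarge and translate the octagon slightly, so that it contains the previous one in its interior and still misses the duals of the unabsorbed edges of $\mathcal K$. We can do this so that its boundary contains no dual vertex and no corner lies on a dual edge. Each edge is absorbed at most once, so every $P_i$ has size at most $\#\mathcal K+21\epsilon M$.

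Let $\sigma_i$ be the closed lattice path through the centers of the dual squares crossed by $\partial P_i$. These circuits are vertex-disjoint, avoid $0$ and $\mathcal K$, and lie in $B(R/4)$ if $L$ is large. If $\eta$ is small, one of them satisfies
\[
\sum_{v\in\sigma_i}\chi_v+\sum_{f\in\sigma_i\cap E^*}t_f\le C\eta M^2/N\le\epsilon M.
\]
The paths $\pi^-$ and $\pi^+$ cross $\partial P_i$, so they contain vertices $p$ and $q$ of $\sigma_i$. An arc of $\partial P_i$ corresponds to at most nine straight paths in $\sigma_i$. By Lem.~\ref{lem:bulk} and \eqref{eq:arc},
\[
\hat T(p,q)\le\kappa\,\#\mathcal K+r\|p-q\|_1+C\epsilon M.
\]
Comparing with \eqref{eq:hatblock} proves \eqref{eq:K}.

\medskip\noindent
{\bf Step 4: The case $d\ge3$.} We first find a large set on which passage times are typical. Choose $y,z$ independently and uniformly in $B(R/4)$, and let $\sigma$ be the path between them that changes the coordinates one after another. A given vertex lies on $\sigma$ with probability at most $CM^{1-d}$. By \eqref{eq:mass} with $a=M$, the mean of
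\[
\sum_{v\in\sigma}\chi_v+\sum_{f\in\sigma\cap E^*}\min\{t_f,M\}
\]
is at most $CM^{1-d}(\eta M^d+M^2)\le C\eta M$. So for all but a fraction $C\eta/\epsilon$ of the pairs, this sum is less than $\epsilon M$ and $\sigma$ avoids $0$. For these pairs, Lem.~\ref{lem:bulk} gives $\hat T(y,z)\le\mu_1\|y-z\|_1+C\epsilon M$.

Let $Y$ be the set of $y$ for which at most a fraction $\sqrt\eta$ of the points $z$ are exceptional. If $\eta$ is small and $y,y'\in Y$, some $z$ within distance $\epsilon M$ of $y$ is exceptional for neither. Therefore
\begin{equation}\label{eq:Y}
\#(B(R/4)\setminus Y)\le\frac{C\sqrt\eta}{\epsilon}M^d,\qquad
\hat T(y,y')\le\mu_1\|y-y'\|_1+C\epsilon M\quad\text{for }y,y'\in Y.
\end{equation}

Let $g_0(v)$ be the distance from $v$ to $Y$ for the weights $\hat t_f+\mu_1$, over paths in $B(R)$ that avoid $e_0$. By \eqref{eq:Y},
\begin{equation}\label{eq:g0}
\hat T(p,q)\le g_0(p)+g_0(q)+\mu_1\|p-q\|_1+C\epsilon M\quad\text{for }p,q\in B(R).
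\end{equation}
Put $g(v)=\min\{g_0(v),\,(2M-(\mu_1-r)\|v\|_1)_+\}$, and $g=0$ outside $B(R)$. For large $L$ we have $\{g>0\}\subset B(R/4)\setminus Y$. Across an edge $f\ne e_0$, the function $g$ changes by at most $t_f+\mu_1$.

For $s\ge0$, let $U_s$ be the connected component of $0$ in $\{g>s\}\cup\{0,\eo\}$. Let $\Gamma_s$ be the set of edges between $U_s$ and $\ext U_s$. We show that $\Gamma_s$ is large, and that for most $s$ it consists mostly of heavy edges of $E(W)$.

\emph{The size of $\Gamma_s$.} Let $s\le M/2$, and let $p,q$ be the first vertices of $\pi^-,\pi^+$ outside $U_s$. Then $g(p),g(q)\le s$. If $g=g_0$ at both, then \eqref{eq:hatblock} and \eqref{eq:g0} give $(\mu_1-r)\|p-q\|_1\ge M-2s-C\epsilon M$. Otherwise one of them has $\ell^1$-norm at least $M/(\mu_1-r)$. In both cases, the $\ell^1$-diameter of $U_s$ is at least $(M-2s-C\epsilon M)/(\mu_1-r)$.

Each line parallel to an axis that meets $U_s$ contains two edges of $\Gamma_s$. The projection of $U_s$ along $\mathbf e_j$ is connected, so it has at least $\sum_{i\ne j}|y_i-z_i|$ points for any $y,z\in U_s$. Summing over $j$,
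\begin{equation}\label{eq:surface}
\#\Gamma_s\ge(2d-2)\operatorname{diam}_1U_s\ge\frac{2d-2}{\mu_1-r}\,(M-2s-C\epsilon M).
\end{equation}
The Loomis--Whitney inequality, applied to the same projections, gives $\#\Gamma_s\ge2d(\#U_s)^{1-1/d}$.

\emph{Heavy edges outside $E(W)$.} Call $f$ \underline{heavy} if $h(t_f)>3K/\epsilon$, and \underline{light} otherwise. Since $K$ is large, heavy edges satisfy $\phi(t_f+\mu_1)\le(1+\epsilon)h(t_f)$. Light edges satisfy $t_f+\mu_1\le M_2$ for some $M_2=M_2(K,\epsilon)$.

By (Q5), the endpoints of the edges of $\Gamma_s$ form a $*$-connected set. It meets the first axis within distance $\operatorname{diam}_1U_s\le\#\Gamma_s$ of $0$. So it is contained in a $*$-connected set $V\ni0$ with $\#V\le3\#\Gamma_s$. By item 2 of Lem.~\ref{lem:W}, at most $\epsilon\#\Gamma_s$ edges of $\Gamma_s\setminus E(W)$ are heavy.

\emph{Light edges.} Let $\mathcal G$ be the set of $s\in[0,M/2]$ for which at most $\epsilon\#\Gamma_s$ edges of $\Gamma_s$ are light and do not touch $e_0$. The inner endpoint of such an edge has $g\le s+M_2$, so it is not in $U_{s+M_2}$. For $s\in[0,M/2]\setminus\mathcal G$, it follows that $\#U_{s+M_2}\le\#U_s-\epsilon(\#U_s)^{1-1/d}$. Hence
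\[
(\#U_s)^{1/d}-(\#U_{s+M_2})^{1/d}\ge\epsilon/d.
\]
The left side is nonnegative for all $s$, and its integral over $[0,M/2]$ is at most $M_2(\#U_0)^{1/d}$. By \eqref{eq:Y}, the measure of $[0,M/2]\setminus\mathcal G$ is therefore at most $\epsilon M$ if $\eta$ is small.

\emph{Integrating over levels.} Let $\mathcal H$ be the set of heavy edges of $E(W)$ that do not touch $e_0$. For $s\in\mathcal G$ we have shown that
\[
\#(\Gamma_s\cap\mathcal H)\ge(1-2\epsilon)\#\Gamma_s-4d.
\]
Let $\ell(s)$ be the measure of $\mathcal G\cap[0,s]$, so that $s\le\ell(s)+\epsilon M$. An edge $f\in\mathcal H$ lies in $\Gamma_s$ only for $s$ in an interval of length at most $t_f+\mu_1$. By subadditivity, $\phi\circ\ell$ increases by at most $\phi(t_f+\mu_1)$ on that interval. Using \eqref{eq:surface}, and writing $a=(1-C\epsilon)M/2$ with $C$ large, we get
\begin{align*}
(1+\epsilon)\zeta(W)\ge\sum_{f\in\mathcal H}\phi(t_f+\mu_1)
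&\ge\int_{\mathcal G}\phi'(\ell(s))\,\#(\Gamma_s\cap\mathcal H)\,ds\\
&\ge(1-2\epsilon)\frac{2d-2}{\mu_1-r}\int_0^a2(a-\ell)\phi'(\ell)\,d\ell\\
&=(1-2\epsilon)\frac{4(d-1)}{\mu_1-r}\int_0^a\phi(\ell)\,d\ell.
\end{align*}
The last expression is at least $(1-C\epsilon)Q(M)$. This proves \eqref{eq:det}, and with it Thm.~\ref{thm:exact}.\qed

\section{Proof of Prop.~\ref{prop:general}}\label{sec:general}

As in \eqref{eq:reduce}, it suffices to prove that $\sum_e\PP(D_e>r)\le C|x|$. If $F(r)>0$, this follows from (Q1), because
\[
F(r)\sum_e\PP(D_e>r)\le\sum_e\PP(t_e<D_e)\le\EE\#\GEO(0,x).
\]

Suppose that $F(r)=0$, and choose $\eta>0$ with $2dF(r+3\eta)\le1/2$. Call an edge \underline{cheap} if its weight is at most $r+3\eta$. Let $\rho_f$ be the largest length of a self-avoiding path of cheap edges starting at an endpoint of $f$. Then $\PP(\rho_f\ge k)\le2^{1-k}$. Below, $\dist$ denotes $\ell^1$-distance.

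Let $D_e>r$. If all edges of $\gamma_e$ after $e$ are cheap, then a cheap path joins $e$ to $x$. This has probability at most $2^{-\dist(e,x)}$. Otherwise, let $f$ be the first edge after $e$ that is not cheap. Resample $t_e$ and $t_f$. With probability $F(r+\eta)^2$, both new weights are at most $r+\eta$. Then $\gamma_e$ takes time at most $T_e^0+r-\eta$, while each path avoiding $f$ takes time at least $T_e^0+r$; here $T_e^0$ refers to the original weights. So in the new weights, $f$ is on every geodesic and $\rho_f\ge\dist(e,f)$. Summing over $e$ and $f$,
\begin{equation}\label{eq:cheap}
\sum_e\PP(D_e>r)\le C+C\sum_{k\ge0}(k+1)^{d-1}\,\EE\#\{f\in\GEO(0,x):\rho_f\ge k\}.
\end{equation}

The terms with $k\le1$ are at most $C|x|$. For the others we use \cite[Prop.~A.2]{DHJLS}. It states that for $k$-dependent Bernoulli$(p)$ edge variables, the largest sum over a connected set of $n$ edges touching $0$ has mean at most $Ck^dp^{1/d}n$. The variables $\mathbf 1_{\{\rho_f\ge k\}}$ are $2k$-dependent. So the event $\{\#\GEO(0,x)\le C|x|\}$ contributes at most $Ck^d2^{-k/d}|x|$ to the $k$-th expectation. By the Cauchy--Schwarz inequality and (Q1), its complement contributes at most
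\[
\sum_f2^{(1-k)/2}\,\PP\big(\#\GEO(0,x)\ge\max\{C|x|,\dist(0,f)\}\big)^{1/2}\le C2^{-k/2}.
\]
Thus the right side of \eqref{eq:cheap} is at most $C|x|$.\qed

\end{document}
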